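\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\D{{\mathcal D}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\def\supp{\mathrm{supp}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{The crossing domain of two-particle amplitudes\\ at large momentum transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the analyticity in $s$ of two-particle amplitudes in massive local quantum field theory at a fixed large momentum transfer $t<0$. Bros, Epstein and Glaser proved analyticity in the upper half-plane outside a disc, whose radius in their proof grows like $|t|^3$. We show, for arbitrary masses, that a radius of order $|t|^{3/2}$ suffices.

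More precisely, the amplitude is analytic for $|s|>C|t|$ and $0<\im s<c|s|^2/|t|^{3/2}$. Apart from the value of $c$, the last inequality is the best one that analytic completion of the primitive domain can give.
\end{abstract}

\section{Introduction}

Since the work of Gell-Mann, Goldberger and Thirring \cite{GGT}, the analytic properties of scattering amplitudes have been traced back to locality and the spectrum condition. Dispersion relations are known only for certain masses and for a bounded range of $t$, see \cite{Martin, Sommer}. For general masses and momentum transfers, the basic result is due to Bros, Epstein and Glaser. Starting from the primitive analyticity domain of the off-shell four-point function, they proved analyticity near the physical points \cite{BEG64}. They then proved the crossing property \cite{BEG65}: for each $t<0$ the amplitude is holomorphic in a region
\[
 \{s:\ \im s>0,\ |s|>R(t)\},
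\]
which connects the physical regions of two crossed processes. The theorem was later extended to five-point amplitudes \cite{Bros86} and to superstring field theory \cite{LES, BM}. A recent account of its proof is given in \cite{CGHM}, and it is a standard input for high-energy bounds, see e.g.\ \cite{HZ}.

The radius $R(t)$ which this proof provides grows as fast as $|t|^3$ for $t\to-\infty$, see \cite[Appendix A.1]{Mizera22}. The physical region, on the other hand, begins already at $s\approx|t|$. Between these two scales, the results above give only a thin neighborhood of the real axis. We know of no improvement of the exponent $3$, and the extension of the axiomatic domain to general values of the invariants is listed as an open problem in \cite{Snowmass}.

In this work, we determine the growth rate which follows from the primitive domain. We prove that the amplitude is holomorphic in
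\begin{equation}\label{omega}
 \Omega_t:=\Big\{s\in\CC:\ |s|>C|t|,\quad 0<\im s<c\,\frac{|s|^2}{|t|^{3/2}}\Big\}
\end{equation}
for all large $-t$, where $C$ and $c$ depend only on the masses and thresholds (Theorem \ref{main}). In particular, one can take $R(t)=|t|^{3/2}/c$. Conversely, let $(s,t)$ be a point with $|s|\ge10|t|$ which violates the upper bound on $\im s$ by a sufficiently large constant factor. We exhibit a bounded Lorentz invariant holomorphic function on the primitive domain whose on-shell continuation has a pole at that point (Theorem \ref{sharp}). Hence the exponent $3/2$ is optimal for the envelope of holomorphy.

As in \cite{BEG65}, we leave the mass shell and come back to it by analytic completion. There, the momentum transfer is kept real and all imaginary parts lie in one two-dimensional plane. The new point here is that we use analytic discs along which the momentum transfer varies and becomes complex. Only at one interior point does it take the prescribed value. The other tools are classical: the continuity principle, and a local form of the tube theorem.

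Our counterexamples concern the domain only. We do not claim that they satisfy the Steinmann identities or positivity, so a further improvement based on these properties is not excluded.

The plan of the paper is the following. In Sec.~\ref{setting} we state the known properties of the four-point function which we use, and fix the kinematics. Sec.~\ref{discs} contains the construction of the discs. In Sec.~\ref{domain} we prove analyticity in $\Omega_t$, and Sec.~\ref{outlook} collects some open questions. Optimality is shown in Appendix \ref{failure}.

\section{The four-point function}\label{setting}

\subsection{Primitive domain}

We work in Minkowski space of dimension $d\ge4$ with signature $(+,-,\dots,-)$, and $V_\pm$ are the open light cones. We consider a process $1+2\to3+4$ of stable spinless particles, described by local fields in the LSZ framework.

\subsubsection*{The data}
\begin{itemize}
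\item \textbf{Momenta.} $\M\cong\CC^{3d}$ is the space of complex momenta $p=(p_1,\dots,p_4)$ with $p_1+p_2=p_3+p_4$.

\item \textbf{Channels.} The seven channel vectors are $p_1,\dots,p_4$ and
\[
 P_s=p_1+p_2,\qquad P_t=p_1-p_3,\qquad P_u=p_1-p_4.
\]
The squares of the last three are $s,t,u$, and $s+t+u=\sum_jp_j^2$.

\item \textbf{Masses and thresholds.} Particle $j$ has mass $m_j>0$. Each channel vector $P$ has a threshold $M_P>0$. For $P=p_j$ we write $M_j$, and we assume $M_j>m_j$. The mass shell is the set where $p_j^2=m_j^2$ for all $j$.

\item \textbf{Primitive domain.} $\D$ is the set of $p\in\M$ such that each channel vector $P$ satisfies
\begin{equation}\label{primitive}
 \im P\in V_+\cup V_-,\qquad\text{or}\qquad \im P=0\ \text{ and }\ P^2<M_P^2.
\end{equation}
\end{itemize}

Let $H$ be the amputated truncated four-point function. We use the following published results.
\begin{enumerate}
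\item[(H1)] \textbf{Primitive analyticity} \cite{Steinmann, Ruelle, Araki, BEG64}. $H$ is Lorentz invariant and holomorphic in a neighborhood of $\D$.

\item[(H2)] \textbf{Analyticity near physical points} \cite{BEG64}. Let $q$ be a real point of the mass shell in the physical region of the $s$-channel, with $t,u<0$. There are a complex neighborhood $\N$ of $q$ and a holomorphic function on $\N\cap\{\im s\neq0\}$ which has the same germ as $H$ at the points of $\D$ in this set. On the mass shell it is a function of $s$ and $t$, and its boundary value from $\im s>0$ is the scattering amplitude. The same holds with $s$ and $u$ interchanged.
\end{enumerate}

For fixed large $-t$ and a large constant $C$, the local functions of (H2) fit together to two holomorphic functions of $s$. The first, $T_s$, is defined just above the half-line $s>C|t|$. The second, $T_u$, is defined just above the half-line $s<-C|t|$. There $\im u<0$, so in the elastic case the boundary value of $T_u$ is the complex conjugate of the crossed amplitude. The crossing property says that $T_s$ and $T_u$ are analytic continuations of each other.

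\subsection{Continuation along discs}

Let $f:Z\to\M$ be a continuous map. A \textbf{continuation along $f$} assigns to each $z\in Z$ the germ of a holomorphic function at $f(z)$, in such a way that locally in $z$ these are the germs of one function. If $Z$ is connected, it is determined by any one of its germs. If $f$ takes values in $\D$, the germs of $H$ give a continuation.

Let $\Delta$ be the unit disc. A \textbf{disc} is a continuous map $\overline\Delta\to\M$ which is holomorphic in $\Delta$. We need the classical continuity principle \cite{Vladimirov} in the following form.

\begin{proposition}\label{continuity}
Let $Y$ be a compact metric space and $f:[0,1]\times Y\times\overline\Delta\to\M$ a continuous family of discs. Any continuation along the restriction of $f$ to
$(\{0\}\times Y\times\overline\Delta)\cup([0,1]\times Y\times\partial\Delta)$
extends to a continuation along $f$.
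\end{proposition}

\begin{proof}
By compactness there are $r_0,A>0$ such that each of the given germs is holomorphic and bounded by $A$ on the polydisc of radius $r_0$ around its base point. Suppose that the continuation has been extended to $[0,\theta]\times Y\times\overline\Delta$. A Taylor coefficient of order $l$ of the germ at $f(\theta,y,\zeta)$ is holomorphic in $\zeta\in\Delta$ and continuous on $\overline\Delta$. By the maximum principle it is bounded by $Ar_0^{-l}$. Thus all germs at level $\theta$ converge on polydiscs of radius $r_0$.

Choose $\sigma>0$ such that $f$ moves by less than $r_0/2$ when its first argument changes by at most $\sigma$. Re-expanding the Taylor series, we extend the continuation up to $\min(1,\theta+\sigma)$. By uniqueness, the extension agrees with the given germs over $\partial\Delta$. As $\sigma$ does not depend on $\theta$, finitely many steps suffice.
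\end{proof}

\subsection{Kinematics}

Only the first three components of our vectors will be non-zero, and we omit the others. Let $e=(1,0,0)$. Fix $t<0$ and put
\[
 \rho_0=\tfrac12\sqrt{|t|},\qquad a=\frac{m_3^2-m_1^2}{4\rho_0},\qquad b=\frac{m_2^2-m_4^2}{4\rho_0}.
\]
To $(k,\omega,W,\rho)\in\CC^4$ we associate the point of $\M$ given by
\begin{equation}\label{frame}
\begin{aligned}
 p_1&=(\omega,k,a+\rho),& p_2&=(W,0,b-\rho),\\
 p_3&=(\omega,k,a-\rho),& p_4&=(W,0,b+\rho).
\end{aligned}
\end{equation}
Then
\[
 P_s=(\omega+W,k,a+b),\qquad P_u=(\omega-W,k,a-b),\qquad P_t=(0,0,2\rho).
\]
Define $E,W_0>0$ by
\[
 E^2=m_1^2+(\rho_0+a)^2=m_3^2+(\rho_0-a)^2,\qquad
 W_0^2=m_2^2+(\rho_0-b)^2=m_4^2+(\rho_0+b)^2.
\]
For $s\in\Omega_t$, define $\omega_0$ and $k_0$ by
\[
 s=2W_0\omega_0+E^2+W_0^2-(a+b)^2,\qquad k_0=\omega_0\big(1-E^2/\omega_0^2\big)^{1/2}.
\]
The point $z(s)$ with coordinates $(k_0,\omega_0,W_0,\rho_0)$ lies on the mass shell, has invariants $s$ and $t$, and depends holomorphically on $s$.

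We will use a large auxiliary constant $L$. It is chosen first, depending on the masses and thresholds, and then $C$, $1/c$ and $|t|$ are taken large depending on $L$. The constants implied by $O(\cdot)$ do not depend on $L,C,c,s,t$. The numbers $a$, $b$, $E-\rho_0$ and $W_0-\rho_0$ are $O(1/\rho_0)$, hence also $O(\rho_0/L)$.

Both $|\omega_0|$ and $|k_0|$ are comparable with $|s|/\rho_0>4C\rho_0$. Taking the imaginary part of $\omega_0-k_0=E^2/(\omega_0+k_0)$, we find
\begin{equation}\label{eta}
 \im\omega_0=(1-\eta)\,\im k_0,\qquad \eta:=\frac{2E^2}{E^2+|\omega_0+k_0|^2}.
\end{equation}
Since $\im\omega_0=\im s/2W_0$, the definition \eqref{omega} gives
\begin{equation}\label{sizes}
 \omega_0-k_0=O\Big(\frac{\rho_0^2}{|k_0|}\Big),\qquad
 0<\eta=O\Big(\frac{\rho_0^2}{|k_0|^2}\Big),\qquad
 0<\im k_0=O\Big(\frac{c\,|k_0|^2}{\rho_0^2}\Big).
\end{equation}

\section{The analytic discs}\label{discs}

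We parametrize the main discs by $\overline\HH$, the closed upper half-plane together with $\infty$. They will pass through $z(s)$ at $\zeta=k_0$.

Let us explain the choice which we are going to make. On the boundary, $k$ will be essentially real, and to reach the mass shell we need $\im\omega<0$ on part of it. Where $k>0$, the $s$-cut then requires $\im W>-\im\omega$. Particles $2$ and $4$ stay below their thresholds only if $\rho$ moves together with $W$. This is why the momentum transfer has to become complex.

\subsection{Construction}

Put $x_0=L\rho_0$, and fix an even $C^1$ probability density $w$ supported in $[-\frac14,\frac14]$. Let
\[
 w_\pm(x)=\frac1{x_0}\,w\Big(\frac{x-\delta\mp x_0}{x_0}\Big),\qquad
 \delta=\frac{C_1x_0^2\,\re k_0}{|k_0|^2},
\]
where $C_1\ge1$ is a numerical constant to be fixed in \eqref{N2}. We take $C$ so large that $|k_0|\ge4C_1x_0$. Then $|\delta|\le x_0/4$, and $w_\pm$ is supported in $I_\pm:=\pm[x_0/2,3x_0/2]$. Set
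\[
 r(\zeta)=(\zeta-k_0)(\zeta-\overline{k_0}),\qquad
 g_\pm(\zeta)=\int\frac{w_\pm(x)\,dx}{\zeta-x},\qquad
 \lambda(\zeta)=\omega_0+(1-\eta)(\zeta-k_0).
\]
The polynomial $r$ is positive on $\RR$, and $\lambda$ has real coefficients by \eqref{eta}. We define
\begin{equation}\label{ab}
 \alpha=\lambda-\zeta+\frac\eta2\,r\,(g_++g_-),\qquad
 \beta=\frac\eta2\,r\,(g_--g_+),\qquad
 h_\pm=\frac\pi2\,\eta\,r\,w_\pm\ge0.
\end{equation}

\begin{proposition}\label{model}
The functions $\alpha,\beta$ are holomorphic in $\HH$ and continuous on $\overline\HH$, jointly with $s\in\Omega_t$. Moreover:
\begin{enumerate}
\item[(1)] $\alpha(k_0)=\omega_0-k_0$ and $\beta(k_0)=0$. On $\RR$ we have $\im\alpha=-h_+-h_-$ and $\im\beta=h_+-h_-$.
\item[(2)] $\alpha,\beta=O(\rho_0/L)$ uniformly on $\overline\HH$. Hence also $h_\pm=O(\rho_0/L)$.
\item[(3)] The function $D:=(\zeta+\alpha)^2-\zeta^2-(\rho_0+\beta)^2-(E^2-\rho_0^2)$ satisfies $D(\pm|k_0|)\le O(L^2c^2)$.
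\end{enumerate}
\end{proposition}

\begin{proof}
(1) This follows from $r(k_0)=0$ and $\im g_\pm(x+i0)=-\pi w_\pm(x)$.

(2) Let $F_\pm(\zeta)=\eta\int r(x)w_\pm(x)(\zeta-x)^{-1}dx$. As $r(\zeta)-r(x)=(\zeta-x)(\zeta+x-2\re k_0)$, we have $\eta rg_\pm=F_\pm-F_\pm(k_0)+\eta(\zeta-k_0)$. Therefore
\[
 \alpha=\omega_0-k_0+\frac12\sum_\pm\big(F_\pm-F_\pm(k_0)\big),\qquad
 \beta=\frac12\sum_\pm\mp\big(F_\pm-F_\pm(k_0)\big).
\]
By \eqref{sizes}, the density $\eta rw_\pm$ is $O(\rho_0^2/x_0)$ and its derivative is $O(\rho_0^2/x_0^2)$. It is supported in an interval of length $x_0$. Its Cauchy transform is thus continuous on $\overline\HH$, continuous in $s$, and $O(\rho_0^2/x_0)=O(\rho_0/L)$. The same bound holds for $\omega_0-k_0$.

(3) The real quadratic polynomial $\lambda^2-\zeta^2-E^2$ vanishes at $k_0$, so it equals $(\eta^2-2\eta)r$. Multiplying the two expressions $\zeta+\alpha\pm(\rho_0+\beta)=\lambda\pm\rho_0+\eta rg_\mp$, we obtain the exact formula
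\[
 D=\eta\,r\,N,\qquad
 N:=\eta-2+\lambda(g_++g_-)+\rho_0(g_+-g_-)+\eta\,r\,g_+g_-.
\]
Let $\xi=\pm|k_0|$. The mean of $w_\pm$ is $\delta\pm x_0$, so
\[
 g_\pm(\xi)=\frac1\xi+\frac{\delta\pm x_0}{\xi^2}+O\Big(\frac{x_0^2}{|\xi|^3}\Big),\qquad
 \lambda(\xi)=\xi+O\Big(\frac{\rho_0^2}{|\xi|}\Big),\qquad r(\xi)\le4\xi^2.
\]
As $\rho_0\le x_0$, it follows that
\begin{equation}\label{N2}
 \Big|N(\xi)-\frac{2\delta}\xi\Big|\le\frac{C_1x_0^2}{|k_0|^2}
\end{equation}
with a numerical constant $C_1$. Only $|\delta|\le x_0/4$ and $|k_0|\ge4x_0$ were used, so we may use this same constant in the definition of $\delta$.

Put $\gamma=\xi\,\re k_0/|k_0|^2\in(-1,1)$, so that $2\delta/\xi=2\gamma C_1x_0^2/|k_0|^2$. If $\gamma\le-\frac12$, then $N(\xi)\le0$ by \eqref{N2}, and $D(\xi)\le0$. If $\gamma>-\frac12$, then
\[
 r(\xi)=2|k_0|^2(1-\gamma)=\frac{2(\im k_0)^2}{1+\gamma}\le4(\im k_0)^2.
\]
In this case \eqref{sizes} and \eqref{N2} give
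\[
 D(\xi)=O\Big(\frac{\rho_0^2x_0^2(\im k_0)^2}{|k_0|^4}\Big)=O(L^2c^2). \qedhere
\]
\end{proof}

\subsection{A deformation into the primitive domain}

The map $\zeta\mapsto(\zeta,\zeta+\alpha,W_0+\beta,\rho_0+\beta)$ passes through $z(s)$. However, it is unbounded, and its boundary lies on the cuts. We correct this by terms which vanish at $\zeta=k_0$. They depend on a large number $n$ and on small numbers $\nu,\varepsilon>0$.

Let $v_n(x)=n^{-1}w(x/n-\frac32)$, which is supported in $[n,2n]$, and put
\[
 \kappa(\zeta)=\zeta+r(\zeta)\int\frac{v_n(x)\,dx}{x-\zeta}.
\]
The linear terms at infinity cancel, so $\kappa$ is bounded and continuous on $\overline\HH$. We have $\kappa(k_0)=k_0$. On the boundary $\im\kappa=\pi rv_n\ge0$, hence $\im\kappa\ge0$ on $\overline\HH$. As $n\to\infty$, $\kappa(\zeta)\to\zeta$ locally uniformly in $\CC$.

Let $\chi_+$ be the continuous function which is $1$ on $[3\rho_0,|k_0|]$, is $0$ outside $[2\rho_0,|k_0|+\nu]$, and is linear on the two remaining intervals. Let $\chi_-(x)=\chi_+(-x)$. We take $L>6$, so that $\chi_\pm=1$ on $I_\pm$. The transition set is
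\[
 J=\{2\rho_0\le|x|\le3\rho_0\}\cup\{|k_0|\le|x|\le|k_0|+\nu\}.
\]
Let $X_\pm$ be the holomorphic function, continuous on $\overline\HH$, with $\im X_\pm=\chi_\pm$ on $\RR$ and $\re X_\pm(k_0)=0$. Then $X_\pm(k_0)=i\Pi_\pm$, where $\Pi_\pm>0$ is the Poisson integral of $\chi_\pm$ at $k_0$. Note that $\Pi:=\Pi_++\Pi_-<1$.

For $\theta,\tau\in[0,1]$, we define the disc $f_{\theta,\tau}$ by \eqref{frame} and
\begin{equation}\label{family}
\begin{aligned}
 k&=\kappa,&
 \omega&=\kappa+\theta\alpha+\varepsilon\Big(i-\tau\,\frac{X_++X_-}\Pi\Big),\\
 \rho&=\rho_0+\theta\beta,&
 W&=W_0+\theta\beta+\varepsilon\tau\Big(\frac{X_+}{\Pi_+}-\frac{X_-}{\Pi_-}\Big).
\end{aligned}
\end{equation}
It depends continuously on $(s,\theta,\tau)$, and
\[
 f_{1,1}(k_0)=z(s).
\]
We will move from $(\theta,\tau)=(0,0)$ to $(0,1)$, and from there to $(1,1)$. By the \textbf{limiting family} we mean \eqref{family} with $\varepsilon=0$ and $\kappa(\zeta)$ replaced by $\zeta$.

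\begin{proposition}\label{boundary}
Let $Y\subset\Omega_t$ be compact. If $\nu$ is sufficiently small, and then $n$ is sufficiently large and $\varepsilon$ sufficiently small, the following holds for all $s\in Y$.
\begin{enumerate}
\item[(1)] The whole disc $f_{0,0}$ lies in $\D$.
\item[(2)] Let $\theta=0$ or $\tau=1$, and let $x\in\RR\cup\{\infty\}$ satisfy $\theta h_+(x)=\theta h_-(x)=0$. Then $f_{\theta,\tau}(x)\in\D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Here $p_2,p_4$ are real and on shell, and $P_t$ is real and spacelike. The other four channel vectors have imaginary part $(\im\kappa+\varepsilon,\im\kappa,0)\in V_+$.

(2) We first estimate the squares of the channel vectors and then go through their imaginary parts.

\medskip\noindent{\it The squares in the limiting family}\medskip

Since $W-\rho$ is constant, we have
\[
 p_2^2=m_2^2\Big(1+\frac{2\theta\beta}{W_0+\rho_0-b}\Big),\qquad
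 p_4^2=m_4^2\Big(1+\frac{2\theta\beta}{W_0+\rho_0+b}\Big).
\]
By Proposition \ref{model}(2), for large $L$ it holds on all of $\overline\HH$ that
\begin{equation}\label{target}
 |p_2^2|<M_2^2,\qquad|p_4^2|<M_4^2.
\end{equation}
Let $Z$ be the set of $(\theta,x)$ such that either $x\in J$, or $\theta=0$ and $x\in\supp(\chi_++\chi_-)$. On $Z$ the limiting family is real, and we claim that
\begin{equation}\label{probe}
 \re p_1^2<M_1^2,\qquad\re p_3^2<M_3^2,\qquad
 \re P_u^2<0\ \text{ if }x>0,\qquad\re P_s^2<0\ \text{ if }x<0.
\end{equation}
Indeed, $\omega\mp W=x\mp\rho_0(1+O(1/L))$ and $|x|\ge2\rho_0$. So $|\omega-W|<|k|$ for $x>0$ and $|\omega+W|<|k|$ for $x<0$, which gives the last two inequalities. Next, $p_1^2$ and $p_3^2$ are given by
\[
 q_\pm(\theta)=2\theta x\alpha+\theta^2\alpha^2-(\rho_0+\theta\beta\pm a)^2.
\]
This is negative for $\theta=0$. For $|x|\le3\rho_0$ it equals $-\rho_0^2(1+O(1/L))<0$. At $x=\pm|k_0|$, we use that $q_\pm$ is quadratic in $\theta$ and that $q_\pm(0)\le-\beta^2$:
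\[
 q_\pm(\theta)=\theta q_\pm(1)+(1-\theta)q_\pm(0)-\theta(1-\theta)(\alpha^2-\beta^2)\le\theta q_\pm(1).
\]
Moreover,
\[
 q_+(1)=m_1^2+D-2a\beta,\qquad q_-(1)=m_3^2+D+2a\beta.
\]
By Proposition \ref{model} we have $a\beta=O(1/L)$ and $D\le O(L^2c^2)$. We choose $L$ large and then $c$ small, so that $q_+(1)<M_1^2$ and $q_-(1)<M_3^2$. This proves \eqref{probe} at $x=\pm|k_0|$. For small $\nu$, it extends to $|k_0|\le|x|\le|k_0|+\nu$ by uniform continuity in $(s,\theta,x)$.

Now fix $\nu$. The inequalities are strict, the sets involved are compact, and \eqref{target} does not involve $\kappa$. Therefore \eqref{target} and \eqref{probe} remain true for the family \eqref{family} if $n$ is large and $\varepsilon$ is small. We also take $n>|k_0|+\nu$ and $\varepsilon<1$.

\medskip\noindent{\it The imaginary parts}\medskip

At the points under consideration $\rho$ is real and positive, so $P_t$ is real and spacelike. The imaginary parts of $p_2,p_4$ are multiples of $e$, so these two vectors satisfy \eqref{primitive} by \eqref{target}. If $x\notin\supp(\chi_++\chi_-)$, the other four vectors have imaginary part $(\im\kappa+\varepsilon,\im\kappa,0)\in V_+$, and we are done.

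Let $x\in\supp\chi_\pm$. Then $k$ is real and
\[
 \im p_1=\im p_3=ye,\qquad\im P_s=(y+y')e,\qquad\im P_u=(y-y')e,
\]
where
\begin{equation}\label{yy}
 y=\varepsilon\Big(1-\frac{\tau\chi_\pm}\Pi\Big),\qquad y'=\pm\,\varepsilon\,\frac{\tau\chi_\pm}{\Pi_\pm}.
\end{equation}
We have $y\pm y'\ge\varepsilon$, because $\Pi_\pm<\Pi$. This takes care of $P_s$ for $x>0$ and of $P_u$ for $x<0$. If $(\theta,x)\in Z$, each of the three remaining vectors either has a timelike imaginary part, or is real and below threshold by \eqref{probe}. If $(\theta,x)\notin Z$, then $\tau=1$ and $\chi_\pm(x)=1$. In this case $y<0$ and $y\mp y'<0$, so all three imaginary parts lie in $V_-$.
\end{proof}

\subsection{Complex momentum transfer}

The boundary points with $\theta h_\pm(x)>0$ are not in $\D$, because $\im P_t$ is spacelike there. We reach them with auxiliary discs. This is an explicit instance of the local tube theorem, cf.\ \cite{Komatsu}.

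Let $\mu_1,\mu_2$ be holomorphic in $\Delta$ and continuous on $\overline\Delta$, with
\[
 \im\mu_1(e^{i\varphi})=\pi\max(\cos\varphi,0),\qquad
 \im\mu_2(e^{i\varphi})=\pi\max(-\cos\varphi,0),\qquad \re\mu_j(0)=0.
\]
Then $\mu_1(0)=\mu_2(0)=i$. Let $\mu$ be the maximum of $|\mu_1|$ and $|\mu_2|$ on $\overline\Delta$.

\begin{proposition}\label{small}
Let $p$ be a point of the form \eqref{frame} with
\[
 \im k=0,\qquad\im\omega=-h-y_0,\qquad\im W=\pm(h+y_1),\qquad\im\rho=\pm h,
\]
where $0<y_0<y_1$ and $0\le3\mu h<\re\rho$. Then $p$ is the center of a disc with boundary in $\D$. This disc depends continuously on $p$, and it is constant if $h=0$.
\end{proposition}

\begin{proof}
Let $\gamma=y_0/(y_0+2h)$ and $v_\pm=(1+\gamma,0,\pm1)\in V_+$. The numbers $\tilde y_j=y_j-\gamma h$ satisfy $0<\tilde y_0<\tilde y_1$. Put $A_1=h(\mu_1-i)v_-$ and $A_2=h(\mu_2-i)v_+$. The disc is
\[
 \begin{cases}
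 (p_1-A_1,\ p_2+A_1,\ p_3-A_2,\ p_4+A_2)&\text{for the upper sign},\\
 (p_1-A_2,\ p_2-A_1,\ p_3-A_1,\ p_4-A_2)&\text{for the lower sign}.
 \end{cases}
\]
It lies in $\M$ and has center $p$. On its boundary, $B_1=h\,\im\mu_1\,v_-$ and $B_2=h\,\im\mu_2\,v_+$ belong to $V_+\cup\{0\}$, and at each point at least one of them vanishes. The imaginary parts of the four momenta are, for the upper and the lower sign respectively,
\[
\begin{aligned}
 &(-B_1-\tilde y_0e,\ \ B_1+\tilde y_1e,\ \ -B_2-\tilde y_0e,\ \ B_2+\tilde y_1e),\\
 &(-B_2-\tilde y_0e,\ \ -B_1-\tilde y_1e,\ \ -B_1-\tilde y_0e,\ \ -B_2-\tilde y_1e).
\end{aligned}
\]
All of them are timelike. For the upper sign, $\im P_s=(y_1-y_0)e$ and $\im P_u\in V_-$. For the lower sign, $\im P_u=(y_1-y_0)e$ and $\im P_s\in V_-$. Finally, on the disc we have
\[
 P_t=(0,0,2\re\rho)\pm h(\mu_2v_+-\mu_1v_-).
\]
Its imaginary part $\pm(B_2-B_1)$ is timelike or zero. If it is zero, the time component of $P_t$ is at most $4\mu h$ in modulus, while the third component is at least $2\re\rho-2\mu h>4\mu h$. So $P_t$ is then real and spacelike.
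\end{proof}

\section{The analyticity domain}\label{domain}

We are now in a position to prove our main result.

\begin{theorem}\label{main}
There are constants $t_0,C,c>0$, depending only on the masses $m_j$ and the thresholds $M_j$, with the following property. For each $t\le-t_0$, the functions $T_s$ and $T_u$ extend to one and the same holomorphic function $T$ on the domain $\Omega_t$ of \eqref{omega}. In particular, $T$ is holomorphic for
\[
 \im s>0,\qquad|s|>|t|^{3/2}/c.
\]
\end{theorem}

\begin{proof}
The map $s\mapsto-1/s$ sends $\Omega_t$ onto the intersection of a disc with a strip, which is convex. Let $Y\subset\Omega_t$ be the preimage of a compact convex set with non-empty interior. Choose $\nu,n,\varepsilon$ as in Proposition \ref{boundary}. All families below carry $s\in Y$ as a parameter.

\medskip\noindent{\it The first deformation}\medskip

By Proposition \ref{boundary}, the discs $f_{0,\tau}$ have their boundaries in $\D$, and $f_{0,0}$ lies in $\D$. Proposition \ref{continuity} gives a continuation along $f_{0,1}$ which is equal to $H$ on the boundary.

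\medskip\noindent{\it The boundary of the second deformation}\medskip

Let $\tau=1$ and $x\in I_\pm$. Then $\chi_\pm(x)=1$ and $\im\kappa(x)=0$. By \eqref{family} and Proposition \ref{model}(1), the point $f_{\theta,1}(x)$ has the form required in Proposition \ref{small}, with
\[
 h=\theta h_\pm(x),\qquad y_0=\varepsilon\Big(\frac1\Pi-1\Big),\qquad y_1=\frac\varepsilon{\Pi_\pm}.
\]
The condition $3\mu h<\re\rho$ holds for large $L$ by Proposition \ref{model}(2). We obtain a continuous family of auxiliary discs, indexed by $\theta\in[0,1]$ and $(s,x)\in Y\times I_\pm$. Their boundaries lie in $\D$, and for $\theta=0$ they are constant.

Apply Proposition \ref{continuity} to this family and restrict to the centers. This gives a continuation along $(\theta,s,x)\mapsto f_{\theta,1}(x)$ for $x\in I_\pm$. Wherever $h=0$, the auxiliary disc is constant, so this continuation is the germ of $H$. In particular this is the case for $\theta=0$ and at the end points of $I_\pm$. For $x\notin I_+\cup I_-$, the point $f_{\theta,1}(x)$ lies in $\D$ by Proposition \ref{boundary}, and we take the germ of $H$. The pieces fit together to a continuation along the boundaries of all the discs $f_{\theta,1}$.

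\medskip\noindent{\it The second deformation}\medskip

At $\theta=0$ the last continuation agrees with the one from the first step. Hence Proposition \ref{continuity} applies again and yields a continuation along $f_{1,1}$, jointly in $s\in Y$. Restricting it to $\zeta=k_0$, we obtain a continuation along $s\mapsto z(s)$. Let $T_Y(s)$ be the value at $z(s)$ of the corresponding germ. As $z(s)$ is holomorphic in $s$, so is $T_Y$ in the interior of $Y$.

\medskip\noindent{\it Identification with the amplitude}\medskip

Fix a real number $x_1$ with $|x_1|$ so large that $k_0=x_1$ corresponds to a point of one of the half-lines $\pm s>C|t|$. Here and in the rest of the proof, $\pm$ is the sign of $x_1$. The corresponding real point $q$ is a physical point of the $s$-channel if $x_1>0$, and of the $u$-channel if $x_1<0$. Write $P=P_s$ in the first case and $P=P_u$ in the second, and let $\N$ be the neighborhood of $q$ from (H2).

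Let $s_\pm\in\Omega_t$ correspond to $k_0=x_1+ix_2$ with a small $x_2>0$, and let $\Gamma$ be the vertical segment from $x_1$ to $k_0$. By reflection, $\alpha$ and $\beta$ are holomorphic and $O(\rho_0/L)$ for $|\zeta|>3x_0/2$. Cauchy's estimate gives $\alpha',\beta'=O(\rho_0/(L|\zeta|))$ on $\Gamma$. Consequently, if $x_2$ is small enough, the limiting family with $\theta=1$ maps $\Gamma$ into $\N$. We fix such an $x_2$; the points $s_\pm$ do not depend on $Y$.

In the limiting family $\omega\pm W=\zeta+\sigma$ with $\sigma=\alpha\pm(W_0+\beta)$, so that $P^2=\sigma(2\zeta+\sigma)-(a\pm b)^2$. Thus on $\Gamma$
\begin{equation}\label{slope}
 \frac{dP^2}{d\zeta}=2\sigma+2\sigma'(\zeta+\sigma)=\pm2\rho_0\big(1+O(1/L)\big).
\end{equation}
Suppose that $s_\pm$ is an interior point of $Y$. Since $3\rho_0<|x_1|<|k_0|$, both $\chi_+$ and $\chi_-$ are constant near $x_1$. So $X_+$ and $X_-$ are holomorphic in a neighborhood of $\Gamma$. Hence, for large $n$ and small $\varepsilon$, also $f_{1,1}$ maps $\Gamma$ into $\N$, and the real part of $dP^2/d\zeta$ has the same sign as in \eqref{slope}.

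At the foot of $\Gamma$ we have $\im P^2=2(y\pm y')\re(\omega\pm W)$, with $y\pm y'>0$ by \eqref{yy}. This has the sign of $x_1$. By \eqref{slope}, it follows that $\pm\im P^2>0$ on all of $\Gamma$. Therefore $f_{1,1}(\Gamma)$ lies in the domain of the local function of (H2).

The point $f_{1,1}(x_1)$ belongs to $\D$. There both this local function and our continuation have the germ of $H$, so they agree along $\Gamma$. We conclude that $T_Y=T_s$ near $s_+$ and $T_Y=T_u$ near $s_-$.

\medskip\noindent{\it Exhaustion}\medskip

We exhaust $\Omega_t$ by an increasing sequence of sets $Y$ as above, all containing $s_+$ and $s_-$ in their interiors. These interiors are connected, and the functions $T_Y$ agree near $s_+$. So they define one holomorphic function $T$ on $\Omega_t$. By the identity theorem, it agrees with $T_s$ and $T_u$ along the two half-lines.

For the last assertion, take $t_0$ so large that $|t|^{3/2}/c\ge C|t|$. If $|s|>|t|^{3/2}/c$, then $\im s\le|s|<c|s|^2/|t|^{3/2}$.
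\end{proof}

\subsubsection*{Small fixed angles}

The theorem also gives information well inside the disc $|s|\le|t|^{3/2}/c$. Consider a physical point with $|t|=\vartheta s$, where $\vartheta<1/C$ is fixed. At this value of $t$, the amplitude continues from the real axis up to a height of order $\vartheta^{-3/2}\sqrt s$ in the $s$-plane.

\subsubsection*{The envelope of holomorphy}

The continuation along $z(s)$ was obtained from the holomorphy of $H$ near $\D$ alone, and (H2) served only to identify it with the amplitude. So every function holomorphic near $\D$ continues to the points $z(s)$, $s\in\Omega_t$. In Appendix \ref{failure} we show that this is no longer true if $c$ is replaced by a large constant. For large $-t$ and large $|s|/|t|$, the two results determine up to a constant factor how far the amplitude can be continued by analytic completion of $\D$. It is the quantity $|t|^{3/2}\,\im s/|s|^2$ which decides this.

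\section{Conclusions and outlook}\label{outlook}

We have reduced the radius in the crossing theorem of Bros, Epstein and Glaser to the order $|t|^{3/2}$, for all two-particle processes of stable massive spinless particles. The gain comes from discs on which the momentum transfer is complex. We have also shown that no argument based only on the shape of the primitive domain can give a smaller order.

The main remaining question is whether a radius of order $|t|$ holds in every quantum field theory. By Theorem \ref{sharp}, a proof would have to use further information, such as the Steinmann identities or positivity. We do not know whether the examples of Appendix \ref{failure} can be modified so as to satisfy these.

We have not tried to optimize the constants, nor to estimate the growth of the amplitude in $\Omega_t$ uniformly in $t$. It would also be interesting to see whether similar discs enlarge the crossing domains of five-point amplitudes \cite{Bros86}.

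\appendix
\section{Failure of analyticity beyond the domain}\label{failure}

The use of explicit functions to limit what can be derived from primitive analyticity goes back to Jost's example for the vertex function \cite{Jost}. Here we construct such functions for the four-point problem.

\begin{theorem}\label{sharp}
There are $t_1,c'>0$, depending only on the masses and thresholds, with the following property. Let
\[
 t_*\le-t_1,\qquad|s_*|\ge10|t_*|,\qquad\im s_*>c'\,\frac{|s_*|^2}{|t_*|^{3/2}}.
\]
Then there is a Lorentz invariant function $F$, holomorphic in a neighborhood of $\D$ and bounded on $\D$, whose on-shell continuation $T_s$ at $t=t_*$ extends meromorphically to $\im s>0$ and has a pole at $s_*$.
\end{theorem}

In particular, poles can occur at $s_*=i|t_*|^{3/2}/(2c')$ for all large $-t_*$.

\begin{proof}
Let $M$ be the largest of the seven thresholds. Let $\mathcal X\subset\M$ be the open set on which $P^2\notin[M^2,\infty)$ for every channel vector $P$. It contains $\D$, because $P^2\notin[0,\infty)$ whenever $\im P$ is timelike. On $\mathcal X$, the functions $\phi_P=(M^2-P^2)^{1/2}$ are holomorphic with positive real part. We denote them by $\phi_1,\dots,\phi_4,\phi_s,\phi_t,\phi_u$. They satisfy
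\begin{equation}\label{sum}
 \phi_s^2+\phi_t^2+\phi_u^2=\sum_j\phi_j^2-M^2.
\end{equation}
Let $Q=(M^2+|t_*|)^{1/2}$. We take $t_1$ so large that $M^2\le e^{-30}Q^2$; in this appendix $e$ is Euler's number. With principal logarithms, put
\[
 \Lambda=2\log\phi_u-2\log\phi_s-i\pi,\qquad\ell=\log(\phi_t/Q).
\]

\medskip\noindent{\it The values on the mass shell}\medskip

Let $p_*$ be a point of the mass shell with invariants $s_*,t_*$. It lies in $\mathcal X$, and $\ell(p_*)=0$. By \eqref{sum}, $\phi_s^2+\phi_u^2=-B$ at this point, where $B$ is real and $|t_*|/2\le B\le2|t_*|$. Since $\arg\phi_s^2\in(-\pi,0)$ and $\arg\phi_u^2\in(0,\pi)$, we have $|\im\Lambda(p_*)|<\pi$, and so
\[
 \Lambda(p_*)=\log\Big(1-\frac B{s_*-M^2}\Big).
\]
The fraction is at most $\frac12$ in modulus. Hence $\lambda_*:=\re\Lambda(p_*)$ satisfies $|\lambda_*|\le1$, and
\begin{equation}\label{gain}
 \im\Lambda(p_*)\ge\frac23\,\frac{B\,\im s_*}{|s_*-M^2|^2}\ge\frac{|t_*|\,\im s_*}{4|s_*|^2}.
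\end{equation}

\medskip\noindent{\it An auxiliary function}\medskip

With $K=e^{35}$, define on $\mathcal X$
\[
 G=-i\Lambda-\frac1{4\pi}\big((\Lambda-\lambda_*)^2+\ell^2\big)-K\sum_{j=1}^4\frac{\phi_j}{Q+\phi_j}.
\]
Writing $A=\im\Lambda\in(-3\pi,\pi)$, we have
\begin{equation}\label{reG}
 \re G=\Big[A+\frac{A^2+(\im\ell)^2}{4\pi}\Big]
 -\frac{(\re\Lambda-\lambda_*)^2+(\re\ell)^2}{4\pi}
 -K\sum_j\re\frac{\phi_j}{Q+\phi_j}.
\end{equation}
As $|\im\ell|\le\pi/2$, the bracket is at most $5\pi/4+\pi/16<5$. The two subtracted terms are non-negative, since
\begin{equation}\label{psi}
 \re\frac\phi{Q+\phi}\ge\frac{|\phi|^2}{(Q+|\phi|)^2}\qquad\text{for }\re\phi\ge0.
\end{equation}
Thus $\re G<5$ on $\mathcal X$.

\medskip\noindent{\it The boundary values at real points}\medskip

Let $p$ be real, with $P^2\ne M^2$ for all channels. In a limit from $\mathcal X$ to $p$, the argument of $\phi_P^2$ tends to $0$ if $P^2<M^2$. Otherwise its cluster values are among $\pm\pi$. We claim that all cluster values of $\re G$ are $\le0$.

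Suppose first that at most one of $s,t,u$ exceeds $M^2$. If $t<M^2$, then $\im\ell=0$ and $A\in\{0,-\pi,-2\pi\}$, so the bracket in \eqref{reG} is $\le0$. If $t>M^2$, then $A=-\pi$ and the bracket equals $-3\pi/4+\pi/16<0$.

Suppose next that two of $s,t,u$ exceed $M^2$, and let $P,P'$ be the corresponding vectors. Momentum conservation gives $2P\cdot P'=\sum_j\pm p_j^2$ with suitable signs. As $P$ and $P'$ are real and timelike, the reverse Cauchy--Schwarz inequality yields
\begin{equation}\label{CS}
 2|\phi_P\phi_{P'}|\le2\sqrt{P^2P'^2}\le2|P\cdot P'|\le\sum_j|p_j^2|\le4M^2+\sum_j|\phi_j|^2.
\end{equation}
Assume that a cluster value of $\re G$ is positive. Then both subtracted terms in \eqref{reG} are less than $5$. With \eqref{psi}, this implies
\[
 |\re\Lambda|\le9,\qquad|\re\ell|\le8,\qquad\sum_j|\phi_j|^2\le\frac{80}KQ^2\le e^{-30}Q^2.
\]
So $|\phi_t|^2\ge e^{-16}Q^2$, and \eqref{sum} gives $|\phi_s|^2+|\phi_u|^2\ge e^{-17}Q^2$. The ratio of these two summands lies between $e^{-9}$ and $e^9$, hence each of them is at least $e^{-27}Q^2$. Now \eqref{CS} gives $2e^{-27}\le5e^{-30}$, which is false. This proves the claim.

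\medskip\noindent{\it The bound on the primitive domain}\medskip

Let $p=x+iy\in\D$, and assume first that all seven channel vectors have timelike imaginary part. Then $x+\zeta y\in\D$ for $\zeta\in\HH$. The function $\zeta\mapsto\re G(x+\zeta y)$ is harmonic and bounded above. By the previous step, its upper limit is $\le0$ at all real $\zeta$ except the finitely many where some $P^2$ equals $M^2$. The extended maximum principle \cite[Theorem 3.6.9]{Ransford} gives $\re G(p)\le0$.

Any point of $\D$ is a limit of such points, as one sees by adding small generic imaginary parts in the time direction. Therefore $\re G\le0$ on $\D$.

\medskip\noindent{\it The pole}\medskip

At $p_*$ we have $0<\phi_j\le M$, $\ell=0$ and $\re\Lambda=\lambda_*$. By \eqref{gain} and \eqref{reG},
\[
 \re G(p_*)\ge\frac{|t_*|\,\im s_*}{4|s_*|^2}-\frac{4KM}{|t_*|^{1/2}}.
\]
This is positive if we choose $c'=16KM$. We put
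\[
 F=\frac1{G-G(p_*)}.
\]
This function is Lorentz invariant. It is holomorphic on the open set $\{p\in\mathcal X:\re G(p)<\re G(p_*)\}$, which contains $\D$, and $|F|\le1/\re G(p_*)$ on $\D$.

By the bound on the boundary values, this open set also contains all points with $\im s\neq0$ near a physical point of the $s$-channel with $t=t_*$ and $s$ large. So $F$ is its own local continuation in the sense of (H2). On the mass shell at $t=t_*$, the function $G$ is holomorphic and non-constant for $\im s>0$. Hence $F$ is meromorphic there and has a pole at $s_*$.
\end{proof}

\end{document}
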